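\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}
\title{Complexity of Stability in Flow Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trading networks with cycles need not have stable outcomes. Fleiner, Jank\'o,
Schlotter, and Teytelboym proved that, already in flow networks, it is
$\NP$-complete to tell whether some outcome withstands all blocking paths and
cycles. We give a shorter proof by a direct reduction from \textsc{3-Sat}. It
uses four firms per literal occurrence and specifies only one favorite contract
for each firm. One local argument rules out blocking paths, cycles, and
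arbitrary sets together, so the hardness of stability comes with no further
work.
\end{abstract}

\section{Introduction}

Stable outcomes always exist in marriage markets \citep{GS} and, under full
substitutability, in supply chains \citep{Ost,HK}. The guarantee is lost once
contracts can form cycles \citep{HK}. It is lost even in the \emph{flow
networks} of \citet{Fle}, where each intermediary ranks its contracts and sells
as many units as it buys. How hard is it to recognize the markets that do have a
stable outcome?

\citet*{FJST}, henceforth FJST, answered this question. Their main theorem says
that the existence problem for \emph{path-or-cycle-stable} outcomes in flow
networks is $\NP$-complete.\footnote{This is Theorem~2 in arXiv:1805.08758, the
version to which our comparisons refer. We know of no other proof.} They start
from the problem of splitting a digraph into two acyclic parts, whose hardness
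they import from \citet{Bok}, and replace each vertex by a gadget of six firms.
To verify stability, they deal with paths and cycles separately, and for cycles
they distinguish four classes of contracts between gadgets. A second theorem
then carries the hardness over to \emph{stable} outcomes, which must withstand
arbitrary blocking sets.

In this paper we reprove their main theorem (Theorem~\ref{thm:main}) with three
simplifications. First, we reduce directly from \textsc{3-Sat}: one side of the
gadget checks clauses and the other checks consistency, so no intermediate
problem is needed. Second, the gadget has four firms, and preferences are
arbitrary apart from one favorite contract per firm. Third, we verify stability
without classifying paths or cycles. A firm that holds just its favorite on one
side will take a new contract there only together with a new contract on the
other side. Following these forced contracts from any blocking set leads to a
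false clause or to two opposite true literals. Since the shape of the set plays
no role, we also obtain hardness for stable outcomes, even if blocks are limited
to six contracts (Corollary~\ref{cor:stable}).

Several ingredients are borrowed. Our gadget is the gadget of FJST with two arcs
contracted, and the argument that contracts between gadgets are never signed is
theirs. Choosing a literal occurrence from every clause while avoiding opposite
pairs goes back to the reduction to \textsc{Clique} by \citet{Karp}.
\citet{CPPW} use directed cycles of occurrences in a similar way, with short
cycles enforcing consistency, to show that the acyclic splitting problem is hard.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} contains
the proofs. Section~\ref{sec:open} poses a question, and Section~\ref{sec:concl}
concludes.

\section{Model}\label{sec:model}

The model and the solution concepts are those of FJST.

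\subsection{Ingredients}

A \emph{trading network} is a finite loopless directed multigraph. Its vertices
are \emph{firms}, and its arcs are \emph{contracts}, directed from seller to
buyer. A firm has two \emph{sides}: the \emph{upstream} contracts that enter it
and the \emph{downstream} contracts that leave it. The firm is \emph{terminal}
if one of its sides is empty. For a set $Y$ of contracts, $Y_f$ denotes those
that involve firm $f$. When offered $Y_f$, the firm chooses a subset $C^f(Y_f)$.

An \emph{outcome} is a set $A$ of contracts. We call the contracts in $A$
\emph{used} and all others \emph{unused}. The outcome is \emph{acceptable} if
$C^f(A_f)=A_f$ for every $f$. Given $A$, firm $f$ \emph{accepts} a set $Z$ of
unused contracts if $Z_f\subseteq C^f(A_f\cup Z_f)$. A non-empty set of unused
contracts \emph{blocks} $A$ if every firm involved in it accepts it.

\subsection{Flow networks}

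\begin{definition}
A trading network is a \emph{flow network} if it has exactly two terminal firms
and choices are made as follows. A terminal firm chooses everything it is
offered. Every other firm has a strict ranking of each of its sides. Offered $i$
upstream and $j$ downstream contracts, it chooses the best $\min\{i,j\}$ on each
side.
\end{definition}

Thus an outcome is acceptable exactly when every non-terminal firm has equally
many used contracts on its two sides. Fix such an outcome. Say that $f$
\emph{wants} one of its unused contracts if $f$ is terminal or ranks that
contract above some used contract on the same side. For a non-terminal firm $f$
involved in a set $Z$ of unused contracts, we have two facts.
\begin{itemize}
\item[(F1)] If $Z_f$ has exactly one contract on each side, then $f$ accepts $Z$.
\item[(F2)] If $Z_f$ lies on one side and $f$ accepts $Z$, then $f$ wants every
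contract in $Z_f$. Conversely, if $Z_f$ is a single contract that $f$ wants, then
$f$ accepts $Z$.
\end{itemize}
Indeed, let $f$ have $k$ used contracts on each side. In (F1) it is offered $k+1$
on each side and keeps them all. In (F2) it keeps only the best $k$ on the side
in question, so a new contract gets in only by displacing a worse used one. A
single new contract that beats a used one is among the best $k$ of $k+1$.

\section{Solution concepts and their complexity}\label{sec:results}

\subsection{Path-or-cycle stability}

Paths and cycles are directed and do not repeat firms. We identify them with
their sets of contracts.

\begin{definition}
An acceptable outcome is \emph{path-or-cycle-stable} if no path and no cycle
blocks it.
\end{definition}

By (F1) and (F2), every cycle of unused contracts blocks. A path of unused
contracts blocks exactly when its first firm wants its first contract and its
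last firm wants its last contract.

\begin{theorem}[\citealp*{FJST}]\label{thm:main}
Deciding whether a given flow network has a path-or-cycle-stable outcome is
$\NP$-complete.
\end{theorem}

\begin{proof}
By the criteria above, an outcome can be checked by counting used contracts and
testing acyclicity and reachability among the unused ones. So the problem lies
in $\NP$.

For hardness we reduce from \textsc{3-Sat}, the $\NP$-complete problem of
deciding whether a conjunction $\varphi$ of three-literal clauses is satisfiable
\citep{GJ}. Order the three literal occurrences of each clause cyclically, and
let $v^+$ be the successor of occurrence $v$. Two occurrences are
\emph{opposite} if one is the negation of the other. We write $fg$ for a contract
with seller $f$ and buyer $g$.

Take terminal firms $s$ and $t$. For each occurrence $v$, add four firms
$p_v,a_v,b_v,q_v$ and the six contracts that make up the two routes
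\[
s\to p_v\to a_v\to q_v\to t
\qquad\text{and}\qquad
s\to p_v\to b_v\to q_v\to t .
\]
Join these gadgets by further contracts, called \emph{links}: $q_va_{v^+}$ for
every $v$, and $b_up_v$ for every ordered pair $(u,v)$ of opposite occurrences
(Fig.~\ref{fig:gadget}). Each of the contracts $p_va_v$ and $b_vq_v$ is the
\emph{favorite} of both its parties, meaning that they rank it first on the
relevant side. The rankings are otherwise arbitrary. This is a flow network, and
it is built in polynomial time. We show that it has a path-or-cycle-stable
outcome if and only if $\varphi$ is satisfiable.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,xscale=2,yscale=1.05]
\node (s) at (-1,0) {$s$};      \node (t) at (3,0) {$t$};
\node (p) at (0,0) {$p_v$};     \node (q) at (2,0) {$q_v$};
\node (a) at (1,1) {$a_v$};     \node (b) at (1,-1) {$b_v$};
\node (qw) at (0,1) {$q_w$};    \node (an) at (3,1) {$a_{v^+}$};
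\node (bu) at (-1,-1) {$b_u$};  \node (pu) at (2,-1) {$p_u$};
\draw[->] (s)--(p); \draw[->] (q)--(t);
\draw[->] (p)--(b); \draw[->] (a)--(q);
\draw[->,line width=1.6pt] (p)--(a);
\draw[->,line width=1.6pt] (b)--(q);
\draw[->,dashed] (qw)--(a); \draw[->,dashed] (q)--(an);
\draw[->,dashed] (bu)--(p); \draw[->,dashed] (b)--(pu);
\end{tikzpicture}
\caption{The gadget of occurrence $v$. Favorites are bold and links are dashed.
Here $w^+=v$, and $u$ ranges over the occurrences opposite to $v$.}
\label{fig:gadget}
\end{figure}

\medskip
``$\Rightarrow$'': Fix a path-or-cycle-stable outcome. We first show that no link
is used. Suppose the link entering $a_v$ is used. As $a_v$ has only one
downstream contract, $p_va_v$ is unused, and $a_v$ wants it. If $p_vb_v$ is used,
then $p_v$ also wants $p_va_v$, which therefore blocks. If not, then $p_v$ sells
nothing, so $sp_v$ is unused and the path $s\to p_v\to a_v$ blocks.
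Symmetrically, if a link leaving $b_v$ is used, then $b_vq_v$ is unused and $b_v$
wants it. This contract blocks alone if $a_vq_v$ is used, and together with
$q_vt$ otherwise.

Call $v$ \emph{chosen} if $a_vq_v$ is used. As $v$ runs through a clause, the
contracts $a_vq_v$ and the links $q_va_{v^+}$ form a cycle. This cycle does not
block, so every clause has a chosen occurrence. If $v$ is chosen, then $p_va_v$
is used, and since $p_v$ buys only from $s$, the contract $p_vb_v$ is unused.
Hence opposite occurrences $u,v$ are never both chosen, or the cycle
$p_u\to b_u\to p_v\to b_v\to p_u$ would block. We can therefore make all chosen
literals true, which satisfies $\varphi$.

\medskip
``$\Leftarrow$'': Given a satisfying assignment, use the route through $a_v$ for
each true occurrence $v$ and the route through $b_v$ for each false one. This
outcome is acceptable. Suppose that some set $Z$, of any shape, blocks it. All
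contracts of $s$ and $t$ are used, so $Z$ involves some $a_v$ or some $b_v$.

Suppose $Z$ involves $a_v$. This firm buys nothing or just its favorite, so it
wants no upstream contract. By (F2), $Z$ contains its only downstream contract
$a_vq_v$, and so $v$ is false. Then $q_v$ buys just its favorite, so $Z$ likewise
contains its only unused downstream contract $q_va_{v^+}$. Thus $Z$ involves
$a_{v^+}$. Repeating the argument, we find that the whole clause of $v$ is false,
a contradiction.

Suppose $Z$ involves $b_v$. This firm sells nothing or just its favorite, so by
(F2), $Z$ contains its only upstream contract $p_vb_v$, and $v$ is true. Then
$p_v$ sells just its favorite, so $Z$ contains a link $b_up_v$. Thus $Z$ involves
$b_u$, and the same argument shows that $u$ is true. But $u$ and $v$ are
opposite, a contradiction.
\end{proof}

As FJST remark, the theorem extends to the real-valued \emph{completely stable
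flows} of \citet{Fle}. In that version of our model, each contract carries an
amount in $[0,1]$, and flow is conserved at non-terminal firms. Blocking paths
and cycles consist of unsaturated contracts, and ``wants'' refers to comparison
with a contract carrying positive flow. By the integrality theorem for network
flows, any such flow can be rounded to a $0$--$1$ flow without changing the
values that are already $0$ or $1$. A path or cycle that blocks the rounded flow
also blocks the original one. So the real-valued and discrete existence questions
have the same answer.

\subsection{Stability}

\begin{definition}
An acceptable outcome is \emph{stable} if no set of contracts blocks it.
\end{definition}

The first statement below is also due to FJST.

\begin{corollary}\label{cor:stable}
Deciding whether a given flow network has a stable outcome is $\NP$-complete.
For each fixed $k\ge 6$, this remains true if only sets of at most $k$ contracts
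may block.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, direction ``$\Rightarrow$'' invokes only
blocks of at most six contracts, while ``$\Leftarrow$'' excludes all blocks. This
proves both hardness claims.

For fixed $k$, membership in $\NP$ follows by enumerating the sets of at most $k$
contracts. For unrestricted blocks it suffices to observe, as FJST do, that every
blocking set $Z$ contains a blocking path or cycle. Any cycle in $Z$ blocks. If
there is none, take a maximal path in $Z$. Its first firm only sells in $Z$ and
its last firm only buys in $Z$. By (F2) these firms want the respective end
contracts, so the path blocks.
\end{proof}

\section{Open question}\label{sec:open}

The bound of six in Corollary~\ref{cor:stable} is the length of a clause cycle.
What is the least $k$ for which the problem is $\NP$-complete? Our argument does
not address $k\le 5$.

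\section{Conclusion}\label{sec:concl}

Flow networks express satisfiability directly. Blocking paths keep the links
unused, one family of cycles demands a true literal in every clause, and another
forbids contradictory choices. When these demands are met, the favorite contracts
alone prevent every other deviation.

\end{document}
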